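\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}{Problem}

\title{Small Integer Coordinates for the\\ Erd\H{o}s-Szekeres Construction by Shearing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1961, Erd\H{o}s and Szekeres found $n=2^{t-2}$ points in general position in the
plane, no $t$ of which are the vertices of a convex polygon. In 2016, Duque,
Fabila-Monroy and Hidalgo-Toscano realized this configuration in an integer grid of size
$O(n^2\log_2(n)^3)$. We give a short proof of their theorem, with the smaller grid size
$n^2(\log_2(n)^2+1)$. The idea is to apply the shear $(x,y)\mapsto(x+y,y)$ at every step
of the recursion. A variant of the proof lowers the size to $O(n^{1.9})$.
\end{abstract}

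\section{Introduction}

A planar point set is in \emph{general position} if every line contains at most two of its
points. By the \emph{integer grid of size $N$} we mean $G_N:=\{0,\dots,N-1\}^2$.
Erd\H{o}s and Szekeres~\cite{es35} showed that among any $n$ points in general position
one can find the vertices of a convex polygon with $\Omega(\log n)$ sides.
Later they proved that this order of magnitude is the right one~\cite{es61}.

\begin{theorem}[Erd\H{o}s and Szekeres 1961]\label{thm:es}
For each $t\ge 2$, some set of $2^{t-2}$ points in general position spans no convex
polygon with more than $t-1$ vertices.
\end{theorem}

They conjectured that one more point always forces a convex $t$-gon. Suk~\cite{suk}
showed that $2^{t+o(t)}$ points do, and a recent preprint of Hu, Shao and Shen~\cite{hss}
brings the error term in the exponent down to $O(t^{1/3})$.

Kalbfleisch and Stanton~\cite{kal} wrote down integer coordinates for the construction
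behind Theorem~\ref{thm:es}. Their coordinates are very large, and it was suspected that
this could not be avoided; see~\cite{bmp}. Duque, Fabila-Monroy and
Hidalgo-Toscano~\cite{dfh} disproved this by showing that, for $n=2^{t-2}$, a grid of size
$O(n^2\log_2(n)^3)$ suffices. We know of no other proof of their theorem. Our purpose is
to give a simpler one, in the following slightly stronger form.

\begin{theorem}\label{thm:main}
For $t\ge 2$ and $n=2^{t-2}$, the integer grid of size $n^2(\log_2(n)^2+1)$ contains a
realization of the Erd\H{o}s-Szekeres construction.
\end{theorem}

The construction consists of $t-1$ blocks, each built by repeatedly putting one set high
above another. In~\cite{dfh} this is done by translations alone. The slopes then grow
with the depth of the recursion, and four lemmas are spent on locating the steepest line
of each level and comparing it with the points of the next. We shear the two sets before
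joining them. The slopes inside each set are then less than $1$, and the slopes between
them are greater than $1$. This takes one inequality to check, and the induction
remembers only that all slopes are positive. To place the blocks we translate them by
vectors built from squares, so that convexity follows from the monotonicity of two
sequences.

Several ingredients are not ours. Flattening two sets before joining them is a standard
way to present the construction over the reals; see~\cite{mat}. The growth factor $4$
and the plan of putting equal boxes along a concave chain come from~\cite{dfh}; indeed,
up to a linear change of coordinates, our blocks can be taken inside the set $P_{t-2}$
of that paper. A recursion that nests two sheared parallelograms in a larger one is used
for a different problem in~\cite{strip}. Lemma~\ref{lem:cups} and
Proposition~\ref{prop:polygons} are the classical arguments of~\cite{es35,es61}. We
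include them so that no proof depends on an outside result.

Section~\ref{sec:cons} defines the construction and proves Theorem~\ref{thm:main}.
Section~\ref{sec:smaller}, which is not needed for that proof, reduces the size of the
grid to $O(n^{1.9})$. Section~\ref{sec:problems} applies this to a problem of Welzl.

\section{The Erd\H{o}s-Szekeres Construction}\label{sec:cons}

Throughout, $m:=t-2$ and $n:=2^m$. Points are always listed from left to right.
A triple $(p,q,r)$ \emph{turns left} if the slope of $pq$ is smaller than that of $qr$,
and it \emph{turns right} if it is larger. A set is \emph{increasing} if every two of its
points span a line of finite positive slope.

\subsection{Cups and Caps}

A \emph{$k$-cup} is a set of $k$ points whose triples all turn left, and a \emph{$k$-cap}
is one whose triples all turn right. A set $R$ is \emph{high above} a set $L$ if the lines
spanned by $L$ pass below $R$ and the lines spanned by $R$ pass above $L$. We write
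$L\prec R$ if, in addition, all of $R$ is to the right of all of $L$. For $R$ to the right
of $L$, this says that in $L\cup R$
\begin{equation}\label{eq:turns}
\begin{array}{l}
\text{every triple with exactly two points in $L$ turns left, and}\\
\text{every triple with exactly two points in $R$ turns right.}
\end{array}
\end{equation}

For $k,l\ge 2$, a \emph{copy of $S_{k,l}$} is an increasing set of the following form.
\begin{itemize}
\item If $k=2$ or $l=2$, it is a single point.
\item Otherwise it is $L\cup R$, where $L$ is a copy of $S_{k-1,l}$, $R$ is a copy of
$S_{k,l-1}$, and $L\prec R$.
\end{itemize}

\begin{lemma}\label{lem:cups}
A copy of $S_{k,l}$ consists of $\binom{k+l-4}{k-2}$ points in general position, and it
has neither a $k$-cup nor an $l$-cap.
\end{lemma}
\begin{proof}
Use induction on $k+l$; the case of a single point is clear. The number of points follows
from Pascal's rule, and general position from~(\ref{eq:turns}). A cup meeting both $L$
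and $R$ has only one point in $R$, by~(\ref{eq:turns}), and at most $k-2$ points in $L$.
Likewise, a cap meeting both has one point in $L$ and at most $l-2$ points in $R$.
\end{proof}

\subsection{A Small Copy of $S_{k,l}$}

Let $\sigma(x,y):=(x+y,y)$. This shear keeps an increasing set increasing and preserves
its left-to-right order. Having determinant $1$, it also preserves the turn of each
triple of such a set. By~(\ref{eq:turns}), it therefore takes copies of $S_{k,l}$ to
copies of $S_{k,l}$.

\begin{lemma}\label{lem:shear}
Let $X,Y\subseteq G_N$ be increasing, and let
\[L:=\sigma(X),\qquad R:=\sigma(Y)+(2N,3N).\]
Then $L\cup R$ is an increasing subset of $G_{4N}$, and $L\prec R$.
\end{lemma}
\begin{proof}
All coordinates are non-negative integers less than $4N$; see Figure~\ref{fig:shear}.
Two points of $L$, or two points of $R$, differ by a vector $(u+v,v)$ with $u,v>0$. Its
slope is between $0$ and $1$. The vector from a point of $L$ to a point of $R$ is
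$(2N+u+v,\,3N+v)$ with $|u|,|v|<N$. Since
\[0<2N+u+v<3N+v,\]
it points to the right and its slope is greater than $1$. Hence $L\cup R$ is increasing,
$R$ is to the right of $L$, and (\ref{eq:turns}) holds.
\end{proof}

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=0.95]
\draw[gray!40] (0,0) grid (4,4);
\draw (0,0) rectangle (4,4);
\filldraw[fill=gray!25] (0,0)--(1,0)--(2,1)--(1,1)--cycle;
\filldraw[fill=gray!25] (2,3)--(3,3)--(4,4)--(3,4)--cycle;
\draw[dashed] (0,0)--(4,4);
\node at (1,0.5) {$L$};
\node at (3,3.5) {$R$};
\node[below] at (0,0) {$0$};
\node[below] at (2,0) {$2N$};
\node[below] at (4,0) {$4N$};
\node[left] at (0,1) {$N$};
\node[left] at (0,3) {$3N$};
\end{tikzpicture}
\end{center}
\caption{Two sheared copies of $G_N$ inside $G_{4N}$}
\label{fig:shear}
\end{figure}

\begin{prop}\label{prop:blocks}
The grid of size $4^{k+l-4}$ contains a copy of $S_{k,l}$.
\end{prop}
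\begin{proof}
If $k=2$ or $l=2$, take any point of the grid. Otherwise, by induction, the grid of size
$4^{k+l-5}$ contains a copy $X$ of $S_{k-1,l}$ and a copy $Y$ of $S_{k,l-1}$. Apply
Lemma~\ref{lem:shear}.
\end{proof}

\subsection{The Whole Construction in a Small Grid}

A \emph{realization of the Erd\H{o}s-Szekeres construction} is a union of \emph{blocks}
$B_0,\dots,B_m$ such that:
\begin{itemize}
\item[(a)] $B_i$ is a copy of $S_{t-i,i+2}$;
\item[(b)] for $i<j$, each point of $B_j$ is to the right of and lower than each point of
$B_i$;
\item[(c)] any three points from three different blocks turn right.
\end{itemize}
Slopes inside a block are positive and slopes between blocks are negative, so these
conditions determine the turn of every triple. Thus all realizations have the same order
type, that of the set called $S_t$ in~\cite{dfh}.

\begin{lemma}\label{lem:place}
If $G_N$ contains a copy of $S_{t-i,i+2}$ for each $0\le i\le m$, then $G_{(m^2+1)N}$
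contains a realization of the Erd\H{o}s-Szekeres construction.
\end{lemma}
\begin{proof}
Let $B_i$ be the $i$-th copy translated by
\[N\cdot\bigl(m^2-(m-i)^2,\; m^2-i^2\bigr).\]
These blocks lie in $G_{(m^2+1)N}$ and satisfy (a). Pick any points $p_i\in B_i$, and
write $p_i-p_{i-1}=(h_i,-d_i)$. Then
\[\bigl|h_i-(2(m-i)+1)N\bigr|<N\qquad\text{and}\qquad\bigl|d_i-(2i-1)N\bigr|<N.\]
Therefore $h_1>\dots>h_m>0$ and $0<d_1<\dots<d_m$. So the path $p_0,\dots,p_m$ moves
right and down, and its slopes $-d_i/h_i$ strictly decrease. As the $p_i$ were arbitrary,
this proves (b) and (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:blocks}, Lemma~\ref{lem:place} applies with $N=4^m=n^2$.
\end{proof}

Finally, we recall why a realization has the properties stated in Theorem~\ref{thm:es}.

\begin{prop}\label{prop:polygons}
A realization consists of $n$ points in general position, and every convex polygon that
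it spans has at most $t-1$ vertices.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:cups} there are $\sum_i\binom{m}{i}=n$ points. A triple inside one block
is not collinear by the same lemma, a triple meeting two blocks spans slopes of both
signs, and a triple meeting three blocks turns right.

Take a convex polygon with leftmost vertex in $B_r$ and rightmost vertex in $B_s$. The
slopes of its upper chain decrease. So this chain starts with a cap in $B_r$, which has at
most $r$ edges by Lemma~\ref{lem:cups}, and each further edge moves to a later block. It
thus has at most $r+(s-r)=s$ edges. The slopes of the lower chain increase, so its edges
between blocks come first, and by (c) there is at most one of them. The rest is a cup in
$B_s$, which has at most $m-s$ edges. In total there are at most $s+1+(m-s)=t-1$ edges.
\end{proof}

\paragraph{Remark.} The recursion can be unwound into a formula. Applying
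Lemma~\ref{lem:shear} $m$ times with $X=Y$, starting from $G_1$, gives the points
\[p(w):=\sum_{j=1}^m w_j\,4^{m-j}\,(3j-1,\,3),\qquad w\in\{0,1\}^m.\]
By induction on $m$, the words with exactly $i$ ones give a copy of $S_{t-i,i+2}$. The
set of all $p(w)$ is the image of the set $P_m$ of~\cite{dfh} under the map
$(x,y)\mapsto((m+1)x-y,\,x)$.

\section{A Smaller Grid}\label{sec:smaller}

In Section~3 of~\cite{dfh} it is suggested that the growth factor $4$ could be replaced by
$2+\sqrt3$, but the rounding involved stood in the way of a proof. With the shear no
rounding is needed. It is enough to remember one more fact about the lines of each set.

For positive integers $a$ and $b$, let $Q(a,b)$ be the open rectangle
$(-2a,2a)\times(-b,b)$. Call a non-empty increasing set of integer points
\emph{$(a,b)$-centered} if it lies in $Q(a,b)$ and every line that it spans crosses the
$y$-axis inside $Q(a,b)$.

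\begin{lemma}\label{lem:centered}
Let $X$ and $Y$ be $(a,b)$-centered. Put $a':=2a+b$, $b':=3a+2b$, $z:=(-a,3a+b)$, and
\[L:=\sigma(X-z),\qquad R:=\sigma(Y+z).\]
Then $L\cup R$ is $(a',b')$-centered, and $L\prec R$.
\end{lemma}
\begin{proof}
The shear maps $Q(a,b)$ into $(-a',a')\times(-b,b)$, and $\sigma(z)=(a',3a+b)$. Hence
\[L\subseteq(-2a',0)\times(-b',-3a),\qquad R\subseteq(0,2a')\times(3a,b').\]
So $L\cup R$ is an increasing subset of $Q(a',b')$, and $R$ is to the right of $L$.

A line spanned by $X$ has positive slope and crosses the $y$-axis at height less than $b$.
The points of $Y+2z$ have $x<0$ and $y>b$, so they are above this line. The map
$p\mapsto\sigma(p-z)$ takes $X$ to $L$ and $Y+2z$ to $R$. It preserves orientation, and it
preserves the left-to-right direction on lines of positive slope. Thus every line spanned
by $L$ passes below $R$. The same argument for the $(a,b)$-centered sets $-Y$ and $-X$
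shows that every line spanned by $R$ passes above $L$. Therefore $L\prec R$.

It remains to check the crossings with the $y$-axis. A line through a point of $L$ and a
point of $R$ crosses it between these two points, hence inside $Q(a',b')$. A line spanned
by $L$ has positive slope, contains a point with $x<0$ and $y>-b'$, and passes below a
point with $x>0$ and $y<b'$. So its height at $x=0$ is in $(-b',b')$. Lines spanned by $R$
are symmetric.
\end{proof}

\begin{theorem}\label{thm:smaller}
For $n=2^{t-2}$, the Erd\H{o}s-Szekeres construction has a realization in an integer grid
of size $O\bigl(n^{\log_2(2+\sqrt3)}\log_2(n)^2\bigr)$, and hence in one of size
$O(n^{1.9})$.
\end{theorem}
\begin{proof}
Let $a_0=b_0=1$, $a_{r+1}=2a_r+b_r$ and $b_{r+1}=3a_r+2b_r$. Then
\[b_r+a_r\sqrt3=(1+\sqrt3)(2+\sqrt3)^r.\]
The set $\{(0,0)\}$ is $(a,b)$-centered for all $a$ and $b$. So, by
Lemma~\ref{lem:centered} and induction, $S_{k,l}$ has an $(a_r,b_r)$-centered copy for
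$r=k+l-4$. After a translation, each block therefore fits in $G_N$ with
$N=4a_m+2b_m=O((2+\sqrt3)^m)$. Apply Lemma~\ref{lem:place}, and note that
$\log_2(2+\sqrt3)=1.89996\ldots<1.9$.
\end{proof}

\section{Erd\H{o}s-Szekeres Type Problems in Integer Grids}\label{sec:problems}

Welzl asked whether, for each $\gamma\ge1$, there is an $\varepsilon>0$ such that any $n$
points in general position, with positive integer coordinates at most $n^\gamma$, span a
convex polygon with at least $n^\varepsilon$ vertices; see~\cite{bmp,dfh}. The theorem
of~\cite{dfh} gives a negative answer for $\gamma>2$. Theorem~\ref{thm:smaller} extends
this to every $\gamma>\log_2(2+\sqrt3)$, and in particular to $\gamma=2$. (If $n$ is not a
power of two, keep $n$ points of the next larger construction.) Our argument says nothing
about smaller $\gamma$, which leaves the following question.

\begin{problem}
What is the infimum of the exponents $\gamma$ for which the Erd\H{o}s-Szekeres construction
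of $n$ points has a realization in an integer grid of size $O(n^\gamma)$?
\end{problem}

The infimum is at least $1$, because a row of the grid holds at most two of the points, and
it is at most $\log_2(2+\sqrt3)$ by Theorem~\ref{thm:smaller}. Duque, Fabila-Monroy and
Hidalgo-Toscano~\cite{dfh} conjecture that it is greater than $1$.

\end{document}
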